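# Islands of equilibrium survive criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Saad and Mozeika indicate that a sparse Ising ferromagnet with a fraction $p$ of randomly driven spins behaves as if in equilibrium, except near the critical temperature. We prove that, for every sufficiently large fixed degree, this exception is accounted for by a shift of the critical point. The driven system has a single sharp transition, displaced linearly in $p$, with mean-field exponents. Throughout the critical region, every local observable lies within $O(p)$ of its equilibrium value at the shifted temperature, whatever the correlation time of the driving. For every degree $k\ge3$ and arbitrary driving, we show that deviations from equilibrium are $O(p)$ away from criticality and $O(p^{1/3})$ at it.

---

A system without detailed balance has, in general, no known stationary distribution. It is therefore useful to know when a part of it can still be described by a Hamiltonian and a temperature. Saad and Mozeika [1] exhibited such equilibrium-like domains in two Ising models. Their densely connected model is solvable because the field exerted by the environment vanishes in the thermodynamic limit. In their sparsely connected model the field stays finite, and the evidence is numerical. The undriven spins have nearly the equilibrium energy and magnetization at high and low temperatures, but the domain appears to dissolve near the critical point.

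Other work leaves this region open. Renormalization arguments [2] and mean-field treatments [3] suggest that weak driving with up–down symmetry preserves equilibrium critical behavior. Recent simulations of a non-reciprocal rule on trees find a magnetization exponent close to $1/2$ [4]. The dynamic cavity equations are exact on trees [5], but they involve whole trajectories. The rigorous stability theorem of Crawford and De Roeck [6] treats the uniqueness phase on $\mathbb Z^d$ and excludes the critical point.

In this Letter we analyze the sparse model through its critical point, at fixed finite degree and without a closure approximation. The proofs are in the Appendices.

*Sparsely connected model:* Spins $\sigma_i=\pm1$ occupy a random $k$-regular graph with $N$ sites. Each is updated at rate one by the heat-bath rule at temperature $T$, in the field $J\sum_{j\in\partial i}\sigma_j+\xi_i\theta_i$, where $J>0$. The quenched variables $\xi_i\in\{0,1\}$ are independent with mean $p$ and mark the driven sites.

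At an update at time $t$, $\theta_i=\pm\theta$ with probabilities $[1\pm\omega_i(t)]/2$. The $\omega_i$ are independent copies of a stationary càdlàg process with values in $[-1,1]$, whose law is invariant under $\omega\to-\omega$. They are independent of the $\xi_i$, the initial spins and the thermal noise. Thus $\omega\equiv0$ gives fields redrawn at every update, while $\pm1$-valued $\omega$ allows any correlation time. The model of [1] has $\theta=J$. We write

$$K=\frac{kJ}{T},\qquad u=\frac{\theta}{kJ},\qquad \Delta=pu^2 .$$

A local observable $g$ is a function of finitely many nearby spins. Its value $\langle g\rangle_K$ is its average over the graph, starting from all spins up, with $N\to\infty$ and then $t\to\infty$. The magnetization is $m=\langle\sigma_0\rangle_K$. For $p=0$ one obtains the equilibrium Bethe values $\langle g\rangle^{\rm eq}_K$ and $m^{\rm eq}$, with critical point

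$$K_c=k\tanh^{-1}\frac1{k-1}=1+O(1/k).$$

*Critical region:* The main result is the following.

**Theorem 1.** *There are absolute constants $\delta>0$ and $k_0$ with the following property. For all $k\ge k_0$, $0\le u\le\delta$, $0\le p\le1$ and every law of $\omega$, there is a number $K_*$ such that:*

*(a) $m>0$ if and only if $K>K_*$, and*
$$K_*-K_c=\Delta\,[1+O(u^2+k^{-1/4})].\tag{1}$$

*(b) As $K\downarrow K_*$, $m^2\sim A(K-K_*)$. At $K=K_*$ the magnetization relaxes as $m(t)^2\sim A'/t$. Here $A=3$ and $A'=3/2$, up to $O(u^2+k^{-1/4})$.*

*(c) Let $|K-1|\le\delta/2$ and $K'=K-(K_*-K_c)$. For every local observable $g$,*
$$\big|\langle g\rangle_K-\langle g\rangle^{\rm eq}_{K'}\big|\le C_g\Delta,\qquad m(K)=m^{\rm eq}(K')\,[1+O(\Delta)].\tag{2}$$
*For $p\le1/2$, the first bound also holds when $g$ is measured on undriven sites only.*

*The implied constants are absolute, and $C_g$ depends only on $\max|g|$ and the number of spins in $g$.*

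This explains the type of anomaly reported in [1]. At $K=K_*$ the driven magnetization is zero, whereas the equilibrium one is $\sqrt{3\Delta}\,[1+O(u^2+k^{-1/4})]$. A comparison at equal temperatures therefore shows deviations of order $\sqrt p$ in a window of width of order $p$. After the shift (1), all deviations are $O(p)$, uniformly across the transition. The errors in (2) vanish with $p$ at fixed $k$.

The proof shows that the long-time dynamics reduces exactly to one equation $\dot a=W(a)$, for a variable $a$ closely related to the magnetization. The function $W$ is odd and remains regular at the critical point. The reduction rests on the expansion of the graph and does not use detailed balance.

*Arbitrary driving:* We have not computed $k_0$, and Theorem 1 is not claimed for the degree $k=3$ simulated in [1]. A weaker statement holds for every degree, and allows bias and feedback.

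**Theorem 2.** *Let $k\ge3$ and $T>0$, and let the driven spins follow any rule whatsoever. Run the driven and undriven systems from all spins up, with the same update times and thermal noise. Let $d_N(t)$ be the expected fraction of sites at which they differ. Then, with $C=C(k,K)$,*
$$\limsup_{t\to\infty}\limsup_{N\to\infty}d_N(t)\le\begin{cases}Cp,&K\ne K_c,\\ Cp^{1/3},&K=K_c.\end{cases}$$

Sparse driving thus leaves an equilibrium-like domain at every temperature. For symmetric driving and large degree, the domain has its own critical point and an effective temperature that describes all its local observables to order $p$. It remains open to extend Theorem 1 to small degrees, and to treat the ordered phase when $t\to\infty$ is taken before $N\to\infty$.

## Appendix A: Processes on graphs

Let $s_i=k^{-1}\sum_{j\in\partial i}\sigma_j$. Given the environment $(\xi,\omega)$, an update of site $i$ produces a spin with mean $f_i=F_i(t,s_i)$, where

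$$F_i(t,s)=\sum_\pm\frac{1\pm\omega_i(t)}2\tanh K(s\pm u\xi_i).$$

Its average over the environment is

$$\bar F(s)=(1-p)\tanh Ks+\frac p2\sum_\pm\tanh K(s\pm u).$$

Put $\nabla_ig=\frac12(g|_{\sigma_i=1}-g|_{\sigma_i=-1})$. The generator is

$$L_tg=\sum_i(f_i-\sigma_i)\nabla_ig,$$

and $P_{t',t}$ denotes the associated evolution operator. If $f^{(j)}$ is $f$ with variable $j$ flipped, then

$$\nabla_j(fg)=(\nabla_jf)\,g+f^{(j)}\nabla_jg.\tag{A1}$$

We use the standard construction by Poisson clocks with uniform marks [7]. It preserves the order of configurations, since each $F_i$ is increasing. A spin at time $t$ is determined by an almost surely finite set of earlier updates, and the graph is locally a tree. Hence, as $N\to\infty$, averages over the graph converge to expectations on the infinite $k$-regular tree, on which we now work, with root $0$. From the all-up state, the limit $t\to\infty$ exists by monotonicity and the stationarity of $\omega$.

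A family $(Y_i)$ is a *factor of iid* if it is a measurable function of iid site variables that commutes with the automorphisms of the tree. Every square-integrable factor of iid satisfies

$$\Big\|\frac1k\sum_{j\in\partial 0}Y_j-\mathbb EY_0\Big\|_2\le\frac{2\sqrt{k-1}}k\,\|Y_0-\mathbb EY_0\|_2\le2\varepsilon\|Y_0\|_2,\qquad\varepsilon=k^{-1/2}.\tag{A2}$$

This is the Ramanujan property of the Bernoulli graphing [8, Theorem 2.2], attributed there to Kechris–Tsankov and Lyons–Nazarov. Our site variables are $\xi_i$, $\omega_i$, the initial spin and the marked clock.

## Appendix B: Dynamics in the critical region

Fix $\eta=1/100$. We first choose $\delta$ small and then $k_0$ large. The constants that enter the choice of $\delta$ are valid for all $\delta\le1/2$.

Start from independent spins of mean $a$, and let $\langle g\rangle_t(a)$ be the expectation of $g$ at time $t$. Here $g$ may also depend on finitely many $\xi_i$. Write $m(t)=\langle\sigma_0\rangle_t$. The parameters range over the box

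$$Q=\{|a|\le1,\ |K-1|\le\delta,\ 0\le p\le1,\ |u|\le\delta\}.$$

Constants $C,c>0$ do not depend on $k$, $t$, the point of $Q$ or the law of $\omega$. By the symmetry of $\omega$, all averages are even in $u$, and $m(t)$ is odd in $a$.

### 1. Tangent process

We represent derivatives of averages by a linear process, in the spirit of the derivative formulas for diffusions [9]. Let $b_{ij}=\nabla_jf_i$. For neighbors $i,j$,

$$0\le b_{ij}\le K/k,\qquad b_{ij}=k^{-1}F_i'(t,s_i)+O(k^{-2}).\tag{B1}$$

Since $f_j^{(i)}=f_j-2\sigma_ib_{ji}$, rule (A1) gives

$$\nabla_iL_tg=L_t\nabla_ig-\nabla_ig+\sum_{j\in\partial i}b_{ji}\big(\nabla_jg-2\sigma_i\nabla_j\nabla_ig\big).\tag{B2}$$

Let $M_j(t)$ be the sum of $(\sigma_j^{\rm new}-f_j)/(1-f_j^2)$ over the updates of $j$ up to time $t$. Given the environment, the $M_j$ are orthogonal martingales with variance rates $(1-f_j^2)^{-1}\le C$. The covariation rate of $M_j$ with any $h(\sigma(t))$ is $\nabla_jh$. A *tangent process* is a solution of

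$$d\varphi_i=\Big(-\varphi_i+\sum_{j\in\partial i}b_{ij}\varphi_j\Big)dt-2\sigma_i\varphi_i\sum_{j\in\partial i}b_{ji}\,dM_j,\tag{B3}$$

with integrands evaluated just before the jumps, and with $\varphi(0)$ a bounded factor of the initial spins and the environment. The coefficients are bounded and of finite range. Picard iteration therefore converges in the norm $\sup_i\|\cdot\|_2$, and $\varphi(t)$ is a factor of iid.

On a finite graph, the product rule for jump processes and (B2) give

$$\frac d{dt}\sum_i\mathbb E[\varphi_i\nabla_ih]=\sum_i\mathbb E[\varphi_i\nabla_iL_th].$$

By the backward equation, $\sum_i\mathbb E[\varphi_i(t')\nabla_iP_{t',t}g(\sigma(t'))]$ is then constant in $t'$. Hence

$$\sum_i\mathbb E\big[\varphi_i(0)\nabla_iP_{0,t}g(\sigma(0))\big]=\sum_i\mathbb E\big[\varphi_i(t)\nabla_ig(\sigma(t))\big].\tag{B4}$$

This identity passes from finite balls to the tree. Indeed, each Picard iterate converges as the ball grows, and the tails of $\sum_i\|\nabla_iP_{0,t}g\|_\infty$ are small uniformly in the ball [7, Sec. I.3].

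Two choices of $\varphi(0)$ are needed.

- For $\varphi^a_i(0)=1$, the left side of (B4) is $\partial_a\langle g\rangle_t$.
- For $\varphi^\tau_i(0)=f_i-\sigma_i$, it is $\partial_t\langle g\rangle_t$. This is because $\omega$ is stationary, so running longer is equivalent to starting earlier.

For any tangent process put $\mu=\mathbb E\varphi_0$ and $n=\|\varphi_0\|_2$. By (A2) and (B1),

$$\sum_{j\in\partial0}b_{0j}\varphi_j=F_0'(t,s_0)\,\mu+e,\qquad\|e\|_2\le C\varepsilon n.\tag{B5}$$

The martingale term in (B3) contributes at most $Cn^2/k$ to $d(n^2)/dt$. Let $q(t)=\mathbb EF_0'(t,s_0)$, which lies in $[q_0,K]$ for an absolute $q_0>0$. Then

$$|\dot\mu-(q-1)\mu|\le C\varepsilon n,\qquad \dot n\le-(1-C\varepsilon)n+K|\mu|.\tag{B6}$$

### 2. Order parameter

Consider $\varphi^a$, whose mean is $\mu^a=\partial_am(t)$. The ratio $z=n^a/\mu^a$ starts at $1$, and by (B6)

$$\dot z\le-(q-C\varepsilon-C\varepsilon z)z+K.$$

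For large $k$ it cannot cross $2K/q_0$. Thus $\mu^a$ stays positive, and

$$n^a\le C\mu^a,\qquad \dot\mu^a/\mu^a=q-1+O(\varepsilon).\tag{B7}$$

Applying (A2) to the spins gives $\|s_0-m(t)\|_2\le2\varepsilon$. Consequently

$$\dot m=\bar F(m)-m+O(\varepsilon)=\tanh m-m+O(\delta+\varepsilon),\qquad |q-1|\le C(m^2+\delta+\varepsilon).$$

Choose $m_1>0$ with $Cm_1^2\le\eta/2$. For small $\delta$ and $\varepsilon$, the first relation forces $|m(t)|\le m_1$ after a bounded time. From then on $|\dot\mu^a/\mu^a|\le\eta$, so

$$ce^{-\eta t}\le\partial_am(t)\le Ce^{\eta t}.\tag{B8}$$

Now define

$$W_t=\frac{\partial_tm(t)}{\partial_am(t)},\qquad\chi=\varphi^\tau-W_t\varphi^a .$$

The process $\chi$ has mean zero at all times. It obeys (B3) with the additional drift $-\dot W_t\varphi^a$. Taking the mean and using (B5) gives

$$|\dot W_t|\,\mu^a\le C\varepsilon\|\chi_0\|_2 .$$

By (B7), the additional drift has norm at most $C\varepsilon\|\chi_0\|_2$. The computation behind (B6), now with zero mean, yields

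$$\frac d{dt}\|\chi_0\|_2\le-(1-C\varepsilon)\|\chi_0\|_2 .$$

Let $D_t=\partial_t\langle g\rangle_t-W_t\,\partial_a\langle g\rangle_t$, which equals $\sum_i\mathbb E[\chi_i\nabla_ig]$ by (B4). For large $k$ we conclude that

$$|D_t|\le C_ge^{-(1-\eta)t},\qquad|\dot W_t|\le C\varepsilon e^{-(1-2\eta)t}.\tag{B9}$$

In particular, $W=\lim_{t\to\infty}W_t$ exists.

### 3. Disorder averages and regularity

We next show that derivatives grow much more slowly than (B9) decays. This is the mechanism behind the smoothness of normally hyperbolic manifolds [10]. The estimate below extends the usual bound on first differences [7, Sec. I.3] to all orders.

**Lemma.** *Every derivative of order $\ell$ in $(a,K,p,u)$ of $\langle g\rangle_t$ or of $\partial_t\langle g\rangle_t$ is bounded on $Q$ by $C_{g,\ell}\,e^{\ell\eta t}$.*

*Proof.* It suffices to prove this uniformly on finite balls, with missing neighbors omitted from $s_i$, since uniform bounds on all derivatives pass to pointwise limits.

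Fix $\omega$ and $t$, and treat the variables $2\xi_i-1$ as additional spins that are never updated. For a set $B$ of variables, let $\nabla_B$ be the product of their difference operators. Let $\nu(B)$ be the number of true spins in $B$, and define

$$\rho_B=\rho^{\nu(B)}r^{|B|-\nu(B)},\qquad\|h\|_\rho=\sum_B\rho_B\|\nabla_Bh\|_\infty .$$

Here $r=\rho_0^2e^{-\eta t}$, and $\rho_0$ is a small constant. By (A1) this norm is submultiplicative.

Let $K$ and $u$ be complex, within $r$ of their values at a point of $Q$, and let $f_i^0$ denote $f_i$ at that real point. Put $\gamma_i(\emptyset)=\|f_i-f_i^0\|_\infty$, and $\gamma_i(B')=\|\nabla_{B'}f_i\|_\infty$ for $B'\neq\emptyset$.

There are at most $k^l/l!$ sets of $l$ neighbors. Each has a difference of size at most $(|K|/k)^l\sup|\tanh^{(l)}|$. Within $Cr$ of the real axis, $|\tanh'|\le1+Cr$ and $|\tanh^{(l)}|\le C\,l!$. The empty set and the sets containing $\xi_i$ contribute $O(r)$. Therefore, for small $\rho$,

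$$\sum_{B'}\rho_{B'}\gamma_i(B')\le(1+\delta)\rho+C(\rho^2+r).\tag{B10}$$

Let $h_s=P_{t-s,t}g$, so that $\partial_sh_s=L_{t-s}h_s$. Apply $\nabla_B$ to the term $(f_i-\sigma_i)\nabla_ih$ of the generator. If $\sigma_i\in B$, the result is $-\nabla_Bh$. Otherwise, by iterating (A1), it is

$$(f_i^{(B)}-\sigma_i)\nabla_i\nabla_Bh+\sum_{\emptyset\ne B'\subset B}(\nabla_{B'}f_i)^{(B\setminus B')}\,\nabla_i\nabla_{B\setminus B'}h .$$

With $f_i^0$ in place of $f_i$, the first terms sum to a Markov generator acting on $\nabla_Bh$, whose evolution contracts the supremum norm. Hence, in the sense of upper right derivatives,

$$\frac d{ds}\|\nabla_Bh_s\|_\infty\le-\nu(B)\|\nabla_Bh_s\|_\infty+\sum_{i:\,\sigma_i\notin B}\ \sum_{B'\subset B}\gamma_i(B')\,\|\nabla_i\nabla_{B\setminus B'}h_s\|_\infty .$$

Take $\rho=\rho_0e^{-\eta s}$, so that $r\le\rho_0\rho$. Multiply by $\rho_B$ and sum over $B$. For $B''=(B\setminus B')\cup\{\sigma_i\}$ we have $\rho_B=\rho_{B'}\rho_{B''}/\rho$, so (B10) gives

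$$\frac d{ds}\|h_s\|_{\rho(s)}\le(\delta+2C\rho_0-\eta)\sum_B\nu(B)\rho_B\|\nabla_Bh_s\|_\infty\le0$$

once $\delta$ and $\rho_0$ are small. Thus $\|P_{0,t}g\|_{\rho(t)}\le\|g\|_{\rho_0}\le C_g$.

Under a product measure, shifting the means by $x_v$ changes the expectation of $h$ to $\sum_B\big(\prod_{v\in B}x_v\big)\mathbb E\nabla_Bh$. After averaging over $\omega$, it follows that $\langle g\rangle_t$ is analytic and bounded by $C_g$ on the polydisc of radius $r/2$ around each point of $Q$. The same holds for $\partial_t\langle g\rangle_t=\langle L_tg\rangle_t$, because $\|L_tg\|_{\rho_0}\le C_g$. Cauchy's estimates finish the proof. ∎

By the Lemma, (B8) and the quotient rule, derivatives of order $\ell$ of $W_t$ are $O(e^{(3\ell+1)\eta t})$. Hence $W_t$ and $D_t$ have $C^{14}(Q)$ norms $O(e^{44\eta t})$. We combine this with (B9) through the interpolation inequality

$$\|h\|_{C^7}\le C\|h\|_{C^0}^{1/2}\|h\|_{C^{14}}^{1/2}.$$

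Applying it to $D_t$ and to the increments $W_{t+1}-W_t$ gives

$$\|D_t\|_{C^7}\le C_ge^{-t/4},\qquad\|W_t-W\|_{C^7}\le Ck^{-1/4}e^{-t/4}.$$

Since $W_0=\bar F(a)-a+O(\varepsilon)$, the same inequality also gives

$$\|W-(\bar F(a)-a)\|_{C^7}\le Ck^{-1/4}.\tag{B11}$$

Define

$$R_t=(\partial_t-W\partial_a)\langle g\rangle_t=D_t+(W_t-W)\,\partial_a\langle g\rangle_t,\qquad G=\langle g\rangle_0+\int_0^\infty R_t\,dt .$$

Then $\|R_t\|_{C^7}\le C_ge^{-t/8}$ and $\|G\|_{C^7}\le C_g$. For $g=\sigma_0$ we have $D_t=0$, so $G=a+O(k^{-1/4})$ in $C^7$.

By (B11), $W(1)<0<W(-1)$, so the flow $\Phi_t$ of $\dot a=W(a)$ preserves $[-1,1]$. Differentiating $\langle g\rangle_s(\Phi_{t-s}a)$ in $s$ gives the exact representation

$$\langle g\rangle_t(a)=\langle g\rangle_0(\Phi_ta)+\int_0^tR_s(\Phi_{t-s}a)\,ds.\tag{B12}$$

By dominated convergence,

$$\langle g\rangle_K=G(a_*),\qquad a_*=\lim_{t\to\infty}\Phi_t(1).\tag{B13}$$

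### 4. Fixed-point problem

The function $W$ is odd in $a$ and even in $u$, so we may write

$$W=a\,Z(y,K,p,w),\qquad y=a^2,\quad w=u^2 .$$

Dividing an odd function by $a$ costs one derivative. Differentiating an even function $h$ with respect to $a^2$ costs two, since $h'(a)/a=\int_0^1h''(sa)\,ds$. Thus (B11) gives

$$\|Z-Z^0\|_{C^3}\le Ck^{-1/4},\qquad Z^0=\bar F(a)/a-1 .$$

Similarly, for $g=\sigma_0$ we have $G=a\Gamma(y,K,p,w)$ with $\|\Gamma-1\|_{C^3}\le Ck^{-1/4}$.

The dynamics is undriven whenever $p=0$ or $w=0$. We use this through the following observation: if $H(p,0)=H(0,w)=H(0,0)$, then

$$|H(p,w)-H(0,0)|\le\Delta\,\sup|\partial_p\partial_wH|.\tag{B14}$$

*Proof of (a).* The function $Z^0$ and its first derivatives in $y$ and $K$ are within $O(\delta^2)$ of those of $a^{-1}\tanh Ka-1$. Hence $\partial_yZ\le-c$, $\partial_KZ\ge c$ and $Z|_{y=1}<0$. Moreover,

$$Z^0|_{y=0}=K(1-p\tanh^2Ku)-1,$$

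so $Z|_{y=0}$ is negative at $K=1-\delta$ and positive at $K=1+\delta$. Let $K_*(p,w)$ be its unique zero. For $K\le K_*$ we have $a_*=0$. For $K>K_*$, $a_*^2$ is the unique zero of $Z$ in $(0,1)$. By (B13), $m=a_*\Gamma$, which proves the dichotomy for $|K-1|\le\delta$. In particular $K_*(0,0)=K_c$.

Applying (B14) to $Z-Z^0$ gives

$$Z|_{y=0}=(K-K_c)[1+O(k^{-1/4})]-Kp\tanh^2Ku+O(k^{-1/4}\Delta).$$

This implies first $K_*-K_c=O(\Delta)$, and then (1).

For $K<1-\delta$, couple the processes started from all spins up and all spins down. Symmetry and $F_i'\le K$ give $m(t)\geq0$ and $\dot m\le(K-1)m$, so $m=0$.

For $K\ge1+\delta$, put $s=\sqrt\delta$ and $\zeta=\delta^{3/2}/4$. At $K=1+\delta$ and for small $\delta$,

$$\bar F(s)\ge(1-K^2u^2)\tanh Ks\ge s+2\zeta .$$

The bound $\bar F(s)\ge s+2\zeta$ persists for larger $K$, because $s\ge u$ makes $\bar F(s)$ increasing in $K$. Whenever $m(t)=s+\zeta$, Chebyshev's inequality and (A2) give

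$$\dot m\ge\bar F(s)-2\,\mathbb P(s_0<s)-m\ge\zeta-8\varepsilon^2/\zeta^2>0$$

for large $k$. So $m(t)$ never falls below $s+\zeta$.

*Proof of (b).* At $y=0$, $K=K_*$, we have $\partial_KZ=1$, $\partial_yZ=-1/3$ and $\Gamma=1$, each up to $O(u^2+k^{-1/4})$. The implicit function theorem gives the first claim, with $A=\Gamma^2\partial_KZ/|\partial_yZ|$.

At $K=K_*$ we have $W=-|\partial_yZ|a^3+O(a^5)$, so $\Phi_t(1)^2\sim1/(2|\partial_yZ|t)$. In (B12) with $g=\sigma_0$, oddness gives $|R_s(a)|\le Ce^{-s/8}|a|$. Also $\Phi_{t-s}(1)/\Phi_t(1)\le C\sqrt{1+s}$. Dominated convergence yields $m(t)/\Phi_t(1)\to\Gamma|_{y=0}$, so $A'=\Gamma^2/(2|\partial_yZ|)$.

*Proof of (c).* Put $\kappa=K-K_*=K'-K_c$. By (1), $0\le K_*-K_c\le2\delta^2$. Hence $K_*+\kappa$ stays in $[1-\delta,1+\delta]$ as $p$ and $w$ vary.

If $\kappa\le0$, then $a_*=0$ both for the driven system at $K$ and for the undriven system at $K'$. If $\kappa>0$, then $a_*^2$ is a $C^3$ function of $(\kappa,p,w)$ that vanishes at $\kappa=0$. Its $\kappa$-derivative lies between two positive constants. Therefore

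$$a_*^2=\kappa H(\kappa,p,w),\qquad H\ge c,\quad\|H\|_{C^2}\le C .$$

Applying (B14) to $H$, we find in both cases

$$a_*(K,p,w)=a_*(K',0,0)\,[1+O(\Delta)].$$

Now apply (B14) to $G$ and $\Gamma$, and use their Lipschitz continuity together with $K-K'=O(\Delta)$. By (B13) this proves (2).

For measurements on undriven sites, replace $g$ by $g\prod_i[(1-\xi_i)/(1-p)]$, where the product runs over the sites of $g$. The resulting $G$ has the same regularity for $p\le1/2$. It reduces to the undriven function when $p=0$ or $w=0$, so the same argument applies. This completes the proof of Theorem 1. ∎

## Appendix C: Dynamics under arbitrary driving

Consider two further copies of the system, with the driven spins frozen at $+1$ and at $-1$ respectively and all other spins initially up. By monotonicity, both systems of Theorem 2 lie between these copies at all times. On the tree, each frozen copy is reversible and converges to its maximal Gibbs state [7, Chs. III and IV]. It suffices to bound the difference between their mean magnetizations.

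Let $d=k-1$, $\lambda=J/T$ and $\gamma(x)=\tanh^{-1}(\tanh\lambda\,\tanh x)$. The cavity message of a frozen site is $\pm\lambda$. Any other site sends $\gamma(x_1+\dots+x_d)$, where the $x_j$ are its incoming messages. The maximal state is obtained by iterating from the boundary message $\lambda$; call the limiting messages $x^\pm$. An unfrozen root has magnetization $\tanh(x_1+\dots+x_k)$. The required difference is therefore at most $2p+k\,\mathbb E(x^+-x^-)$.

Let $x_*\ge0$ be the largest solution of $x=\gamma(dx)$. Strict concavity of $\gamma$ on $[0,\infty)$ gives $d\gamma'(dx_*)<1$ whenever $K\ne K_c$.

*Spins frozen up.* Here $x^+\ge x_*$. By Jensen's inequality, $\bar x=\mathbb Ex^+$ satisfies $\bar x-\gamma(d\bar x)\le p\lambda$. The function $x-\gamma(dx)$ is convex on $[0,\lambda]$ and vanishes at $x_*$. It has positive slope there if $K\neq K_c$, and it is at least $cx^3$ if $K=K_c$. Hence $\bar x-x_*$ is $O(p)$ or $O(p^{1/3})$, respectively.

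*Spins frozen down.* If $K\le K_c$, then $x_*=0$. The maximal state dominates the minimal one, so spin reversal gives $x^-\ge-x^+$, which suffices.

If $K>K_c$, we bound $x^-$ from below by iterating from the boundary message $x_*$. The deficits $y=x_*-x$ lie in $[0,2\lambda]$. At unfrozen sites they obey

$$y=\psi(y_1+\dots+y_d),\qquad\psi(y)=x_*-\gamma(dx_*-y).$$

We have $\psi(0)=0$, $0\le\psi'\le\tanh\lambda<1$ and $d\psi'(0)<1$. The iterates of $\psi$ therefore enter any neighborhood of $0$ in a bounded number of steps. For some fixed $n$, it follows that $d^n\psi^{\circ n}(y)\le y/2$ on $[0,2\lambda]$.

Let $\Psi$ be the map formed by $n$ generations without frozen sites. It is smooth and vanishes at the origin, and it equals $\psi^{\circ n}(y_j)$ when only the input $y_j$ is nonzero. Switching on the inputs one at a time gives

$$\Psi(y_1,\dots,y_{d^n})\le\sum_j\psi^{\circ n}(y_j)+C\sum_{i<j}y_iy_j .$$

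The inputs are independent, and these $n$ generations contain a frozen site with probability $O(p)$. The mean deficit $v_l$ after $ln$ generations thus satisfies

$$v_{l+1}\le\tfrac12v_l+Cv_l^2+Cp,\qquad v_0=0 .$$

If $16C^2p\le1$, induction gives $v_l\le4Cp$ for all $l$, and hence $\mathbb Ex^-\ge x_*-4Cp$. For larger $p$ the theorem holds after increasing its constant. This proves Theorem 2. ∎
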